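# Monopole Production by Photon Fusion to All Orders in the Electric–Magnetic Coupling for Various Spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon-fusion cross sections for point-like monopoles are normally computed at lowest order in the product $q$ of the electric and magnetic charges. Dirac's condition forbids $q$ to be small, and the individual orders depend on the Dirac string. Here this series is summed for a high-energy photon that converts into a monopole pair in the field of a point charge. For spins $0$, $\frac12$ and $1$, with gyromagnetic ratio 2 for the last two, the fully differential cross section is obtained in terms of two Legendre functions. It is independent of the string and holds at every velocity of the monopoles in their centre of mass frame. In the energy spectrum, the whole series lowers the Bethe–Heitler logarithm by $f(q)=\gamma_E+\frac12[\psi(q)+\psi(q+1)]$, which is negative for the minimal charge. For spins $0$ and $\frac12$, the same function gives the inclusive spectrum in a collision of two charges, to all orders in both. The monopole's self-coupling is kept at lowest order.

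## Introduction

Dirac showed that a magnetic charge $g$ can coexist with an electric charge $Ze$ only if [1]

$$
q\equiv\frac{Zeg}{4\pi}=\frac N2,\qquad N\in\mathbb Z . \tag{1}
$$

Heaviside–Lorentz units are used, and $N$ is taken to be positive. His construction attaches a string to the monopole, and (1) makes that string unobservable.

Collider searches are interpreted with tree-level Drell–Yan (DY) and photon-fusion (PF) cross sections, in which $g$ replaces an electric charge. The PF results for spins $0$, $\frac12$ and $1$ are due to Kurochkin et al. [2]. Baines et al. [3, 4] extended them to a general magnetic moment and studied the conjectured coupling $g\beta$, where $\beta$ is the monopole's velocity in the pair frame.

These calculations truncate two different series. The first is in the self-coupling $\alpha_g=g^2/4\pi$. The second is in $q$, and counts the photons exchanged between the monopoles and the charges that supply the fusing photons. The second series is peculiar to monopoles: $q\ge\frac12$ in every model, and the separate terms depend on the string [5]. In [3, 4], the string independence of the production rate is an assumption.

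The series in $q$ has been summed for elastic scattering at small angles [6–8] and for soft photons [9]. Gamberg and Milton singled out production as the harder problem [7]. The recent resummation of Alexandre et al. [10] addresses the self-coupling, but it discards the string terms and keeps the exchange with the charges at tree level. No earlier monopole production cross section that includes all hard exchanges is known to the author.

This work derives such cross sections. Its electric counterpart is the Bethe–Maximon theory of pair production [11]. The light-front method is that of Bjorken, Kogut and Soper [12] (see also [13]). The treatment of two charges follows [14, 15], in particular Lee and Milstein. The new results are the magnetic amplitude (12), the distribution (14), the spectrum (24) and the photon flux (31).

The calculation is exact in $q$, of lowest order in $\alpha_g$, and of leading power in the collision energy. The magnetic moments take the values $\tilde\kappa=0$ for spin $\frac12$ and $\kappa=1$ for spin 1, which [3, 4] single out by their high-energy behaviour.

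Section 1 derives the kinematic distributions. Section 2 integrates them and treats collisions of two charges. Section 3 concludes.

## 1. Analytical Calculations for Monopole Production in the Field of a Charge

A photon of energy $\omega$, measured in the rest frame of the charge, produces a pair of monopoles of mass $M$. The monopole and anti-monopole carry energy fractions $z$ and $\bar z=1-z$, and transverse momenta $\mathbf p_1$ and $\mathbf p_2$. The notation is

$$
w=z\bar z,\qquad \boldsymbol\Delta=\mathbf p_1+\mathbf p_2,\qquad D_i=p_i^2+M^2 .
$$

The limit $\omega\to\infty$ is taken with these quantities and $q$ fixed. The charge is a prescribed source, point-like on the scale $1/M$. Any boundary condition at the source [16] concerns only impact parameters of order $q/\omega$ and drops out in this limit. For spin 1, a possible vector condensate around the source is ignored.

**The Field of the Charge**

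A monopole passing the charge at transverse position $\mathbf x$ feels the force $-g\,\mathbf v\times\mathbf E$. The resulting impulse is azimuthal, with magnitude $Zeg/(2\pi|\mathbf x|)$. It therefore equals $N\nabla\varphi$, where $\varphi$ is the suitably oriented azimuth of $\mathbf x$.

At high energy the field contracts onto a null plane, and the dual potential is $N\varphi/g$ times a delta function of light-front time. Crossing the plane multiplies the monopole's wave function by [6–8]

$$
U(\mathbf x)=e^{iN\varphi}, \tag{2}
$$

and that of the anti-monopole by $U^*$. The Dirac string is the branch cut of $\varphi$. Moving it changes $N\varphi$ by a multiple of $2\pi$, so no result below depends on it.

The three models can be treated together. They are the massless scalar, Dirac and Yang–Mills theories in five dimensions, with $M$ as the momentum along the fifth direction. In light-cone gauge, the potential of the source enters the equations for the physical components only as a shift of the light-front energy. Hence (2) acts without changing the spin. This step requires $\tilde\kappa=0$ or $\kappa=1$.

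**The Production Amplitude**

The pair component of the photon has the light-front wave function

$$
\Psi(z,\mathbf k)=\sqrt{\alpha_g w}\;\frac{V(\mathbf K)}{\mathbf K^2},\qquad \mathbf K=(\mathbf k,M), \tag{3}
$$

normalised with the measure $dz\,d^2k/(2\pi)^2$. The vertex $V$ is linear in the three-vector $\mathbf K$.

Conversion before the null plane gives $U(\mathbf x)U^*(\mathbf y)\Psi(\mathbf x-\mathbf y)$, and conversion after it gives $-\Psi(\mathbf x-\mathbf y)$ [12]. The second term contributes only at $\boldsymbol\Delta=0$. By linearity of $V$,

$$
\frac{d\sigma}{dz\,d^2p_1d^2p_2}=\frac{\alpha_g w}{(2\pi)^4}\sum|V(\mathbf J)|^2,\qquad
\mathbf J=\int\!\frac{d^2k}{(2\pi)^2}\,\tilde U(\mathbf p_1-\mathbf k)\,\widetilde{U^*}(\mathbf p_2+\mathbf k)\,\frac{\mathbf K}{\mathbf K^2}, \tag{4}
$$

where a tilde denotes the transverse Fourier transform. Sections 1.1–1.3 show that the sum over spins, averaged over the photon polarisation, has the form

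$$
w\sum|V(\mathbf J)|^2=2\left[(a+bw)\,|\mathbf J|^2-bw\,|J_3|^2\right]. \tag{5}
$$

Only the coefficients $a$ and $b$ depend on the spin, so all the dependence on $q$ lies in the single vector $\mathbf J$.

**Evaluation of the Amplitude**

The angular integral in $\tilde U$ gives a Bessel function. With a convergence factor, $\int_0^\infty xJ_N(kx)\,dx=N/k^2$, and so

$$
\tilde U(\mathbf k)=2\pi N(-i)^N\frac{e^{iN\varphi_k}}{k^2},\qquad
\widetilde{U^*}(\mathbf k)=2\pi N(-i)^N\frac{e^{-iN\varphi_k}}{k^2}. \tag{6}
$$

These are principal-value distributions. They contain no delta function, because $U$ has zero angular average.

Transverse vectors are now written as complex numbers, and the integration variable is changed to

$$
u=e^{\tau+i\phi}=\frac{k-p_1}{k+p_2},\qquad \frac{d^2k}{|k-p_1|^2|k+p_2|^2}=\frac{d\tau\,d\phi}{\Delta^2}.
$$

The principal value means that $\phi$ is integrated first. The remaining factor in (4) is a stereographic projection onto the unit sphere:

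$$
\frac{\mathbf K}{\mathbf K^2}=\frac{\mathbf n(\mathbf k)+(0,0,1)}{2M},\qquad
\mathbf n(\mathbf k)=\frac{(2M\mathbf k,\;M^2-k^2)}{k^2+M^2}. \tag{7}
$$

The constant vector integrates to zero, which leaves

$$
\mathbf J=\frac{N^2}{2M\Delta^2}\int_{-\infty}^{\infty}\!d\tau\int_0^{2\pi}\!d\phi\;e^{iN\phi}\,\mathbf n . \tag{8}
$$

Let $2\chi$ be the angle between $\mathbf n_1=\mathbf n(\mathbf p_1)$ and $\mathbf n_2=\mathbf n(-\mathbf p_2)$. The chord between these points gives

$$
\sin\chi=\frac{M\Delta}{\sqrt{D_1D_2}} .
$$

They also define the orthonormal frame

$$
\mathbf e_-=\frac{\mathbf n_1-\mathbf n_2}{2\sin\chi},\qquad
\mathbf e_+=\frac{\mathbf n_1+\mathbf n_2}{2\cos\chi},\qquad
\mathbf e_\times=\mathbf e_+\times\mathbf e_- .
$$

In the stereographic coordinate $\zeta$ of this frame, the two points lie at $\zeta=\pm t$, with $t=\tan(\chi/2)$. The function $u$ is a Möbius coordinate with its zero at $\mathbf n_1$ and its pole at $\mathbf n_2$. It is therefore a constant multiple of $(t-\zeta)/(t+\zeta)$. The constant only shifts $\tau$ and $\phi$, which changes $\mathbf J$ by a phase.

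Substituting $\zeta=t(1-u)/(1+u)$ and writing $c=\cos\chi$ gives

$$
\mathbf n=c\,\mathbf e_++\frac{-\sin\chi\sinh\tau\;\mathbf e_--\sin\chi\sin\phi\;\mathbf e_\times+\sin^2\!\chi\cos\phi\;\mathbf e_+}{\cosh\tau+c\cos\phi}. \tag{9}
$$

The constant term again drops out. After the $\phi$ integration, the $\mathbf e_-$ term decays exponentially and is odd in $\tau$, so it also vanishes. The integral in (8) is then

$$
-\tfrac i2\sin\chi\,(I_{N-1}-I_{N+1})\,\mathbf e_\times+\tfrac12\sin^2\!\chi\,(I_{N-1}+I_{N+1})\,\mathbf e_+,\qquad
I_m=\int\frac{d\tau\,d\phi\,\cos m\phi}{\cosh\tau+c\cos\phi}. \tag{10}
$$

Expand $I_m$ in powers $c^l$. Only $l=m+2j$ with $j\ge0$ contributes, and

$$
\int\frac{d\tau}{\cosh^{l+1}\tau}=\frac{2^l\,\Gamma(\frac{l+1}2)^2}{l!},\qquad
\int d\phi\,\cos m\phi\,\cos^l\!\phi=\frac{2\pi\,l!}{2^l\,j!\,(m+j)!}.
$$

Hence

$$
I_m=2\pi(-1)^m\sum_{j\ge0}\frac{\Gamma(\frac{m+1}2+j)^2}{j!\,(m+j)!}\,c^{m+2j}
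=(-1)^m\frac{4\pi}{c}\,Q_{(m-1)/2}(\xi),\qquad \xi=\frac2{c^2}-1 . \tag{11}
$$

The last step is the hypergeometric series for the Legendre function of the second kind [17]. Up to a phase, the amplitude is

$$
\boxed{\;\mathbf J=\frac{4\pi q}{\Delta\sqrt{D_1D_2}}\left(\mathcal W\,\mathbf e_+-i\,\mathcal V\,\mathbf e_\times\right)\;} \tag{12}
$$

with

$$
\mathcal V=\frac{q}{\cos\chi}\left[Q_{q-1}(\xi)-Q_q(\xi)\right],\qquad
\mathcal W=q\tan\chi\left[Q_{q-1}(\xi)+Q_q(\xi)\right]. \tag{13}
$$

Equations (4), (5) and (12) give the kinematic distribution to all orders in $q$:

$$
\boxed{\;\frac{d\sigma}{dz\,d^2p_1d^2p_2}=\frac{2\alpha_gq^2}{\pi^2\Delta^2D_1D_2}\Big[(a+bw)(\mathcal V^2+\mathcal W^2)-bw\,(\mathcal V^2e_{\times3}^2+\mathcal W^2e_{+3}^2)\Big]\;} \tag{14}
$$

The third components of the frame vectors are

$$
e_{+3}=\frac{M^4-p_1^2p_2^2}{D_1D_2\cos\chi},\qquad
|e_{\times3}|=\frac{2M^2|\mathbf p_1\times\mathbf p_2|}{D_1D_2\sin\chi\cos\chi}.
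$$

For the minimal charge $q=\frac12$, (13) reduces to complete elliptic integrals $\mathsf K$ and $\mathsf E$ of modulus $\cos\chi$:

$$
\mathcal V=\frac{\mathsf E-\sin^2\!\chi\,\mathsf K}{\cos^2\chi},\qquad
\mathcal W=\frac{\sin\chi\,(\mathsf K-\mathsf E)}{\cos^2\chi}. \tag{15}
$$

The dualised tree-level amplitude corresponds to $\mathcal V=1$ and $\mathcal W=0$, with $\mathbf e_-$ in place of $\mathbf e_\times$. The two results differ at order one when $\Delta\sim M$. As $\chi\to\pi/2$, for example, $\mathcal V^2+\mathcal W^2$ tends to $\pi^2/8$ for $q=\frac12$, and vanishes as $\cos^{4q-2}\chi$ for $q\ge1$.

At the pair threshold, $z=\frac12$ and $\mathbf p_1=\mathbf p_2$. The bracket in (14) is then $(a+bw)\mathcal V^2+a\mathcal W^2$, which is generically nonzero. The sum over exchanges therefore does not generate the conjectured coupling $g\beta$.

**The Small-Recoil Limit**

As $\chi\to0$,

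$$
Q_\nu(\xi)=-\ln\sin\chi-\gamma_E-\psi(\nu+1)+O(\chi^2\ln\chi), \tag{16}
$$

where $\psi$ is the digamma function and $\gamma_E$ is Euler's constant [17]. Thus $\mathcal V\to1$ and $\mathcal W\to0$.

Put $\mathbf p_1\simeq-\mathbf p_2\simeq\mathbf k$, $D=k^2+M^2$ and $Y=M^2/D$. The vector $\mathbf e_\times$ is tangent to the sphere, so the average of $e_{\times3}^2$ over the direction of $\boldsymbol\Delta$ is $2Y(1-Y)$. The pair has squared mass $\hat s=D/w$, and its scattering angle $\theta$ obeys $4w=1-\beta^2\cos^2\theta$. With $q^2=Z^2\alpha\alpha_g$, (14) factorises into

$$
d\sigma=\frac{Z^2\alpha}{\pi^2}\frac{d\hat s}{\hat s}\frac{d^2\Delta}{\Delta^2}\,d\sigma_{\gamma\gamma},\qquad
\frac{d\sigma_{\gamma\gamma}}{d\Omega}=\frac{\alpha_g^2\beta}{2\hat s}\,G,\qquad
G=\frac aw+b\,[1-2Y(1-Y)]. \tag{17}
$$

This is the equivalent photon flux times a two-photon cross section. It provides a check of each spin model below.

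### 1.1. The Spin 0 Monopole

Let $\boldsymbol\epsilon$ be a real transverse polarisation vector, with $\epsilon_3=0$. The scalar vertex is $V=2\,\boldsymbol\epsilon\cdot\mathbf K$. The average of $|\boldsymbol\epsilon\cdot\mathbf J|^2$ is $\frac12(|\mathbf J|^2-|J_3|^2)$, so (5) holds with

$$
a=0,\qquad b=1 . \tag{18}
$$

Then $G=1-2Y(1-Y)$, the result of scalar electrodynamics. The formula printed in [3, 4] is twice this, a misprint noted in [18].

### 1.2. The Spin ½ Monopole

In the space of the two spin states, the vertex is

$$
V=w^{-1/2}\left[(z-\bar z)\,\boldsymbol\epsilon\cdot\mathbf K+i\,\boldsymbol\sigma\cdot(\boldsymbol\epsilon\times\mathbf K)\right].
$$

The trace gives $w\sum|V(\mathbf J)|^2=2(|\mathbf J|^2-4w|\boldsymbol\epsilon\cdot\mathbf J|^2)$, so

$$
a=1,\qquad b=-2 . \tag{19}
$$

Then $G=1/w-2+4Y(1-Y)$, which is the $\tilde\kappa=0$ distribution of [4].

### 1.3. The Spin 1 Monopole

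With $i,j=1,2,3$ labelling the spin states, the light-cone Yang–Mills vertex is

$$
V_{ij}=2\left[\boldsymbol\epsilon\cdot\mathbf K\,\delta_{ij}-\frac{K_i\epsilon_j}{z}-\frac{K_j\epsilon_i}{\bar z}\right].
$$

The cross terms cancel in the sum because $1/z+1/\bar z=1/w$. This leaves $\sum|V(\mathbf J)|^2=4[3|\boldsymbol\epsilon\cdot\mathbf J|^2+(z^{-2}+\bar z^{-2})|\mathbf J|^2]$, so

$$
a=\frac2w-4,\qquad b=3 . \tag{20}
$$

Then $G=2/w^2-4/w+3-6Y(1-Y)$, which is the $\kappa=1$ distribution of [4].

## 2. A Comparison of the Total Cross Sections with Their Tree-Level Values

**Pair Production by a Photon**

The projection (7) has area element $d\Omega_i=4M^2d^2p_i/D_i^2$. The measure in (14) is therefore invariant under rotations of the sphere:

$$
\frac{d^2p_1d^2p_2}{\Delta^2D_1D_2}=\frac{d\Omega_1d\Omega_2}{16M^2\sin^2\chi}.
$$

Averaging over these rotations at fixed $\chi$ replaces $e_{\times3}^2$ and $e_{+3}^2$ by $\frac13$. What remains of $d\Omega_1d\Omega_2$ is $16\pi^2d\sin^2\!\chi$, and so

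$$
\frac{d\sigma}{dz\,d\sin^2\!\chi}=\frac{2\alpha_gq^2}{M^2}\,C_S\,\frac{\mathcal V^2+\mathcal W^2}{\sin^2\chi},\qquad C_S=a+\tfrac23bw . \tag{21}
$$

For the three spins,

$$
C_0=\tfrac23w,\qquad C_{1/2}=1-\tfrac43w,\qquad C_1=\frac{2(1-w)^2}{w}.
$$

The Legendre functions obey $(\xi^2-1)Q_q'=q(\xi Q_q-Q_{q-1})$ and $(\xi^2-1)Q_{q-1}'=q(Q_q-\xi Q_{q-1})$. These imply

$$
\frac{d}{d\xi}\left(Q_{q-1}^2-Q_q^2\right)=-q\left[\frac{(Q_{q-1}+Q_q)^2}{\xi+1}+\frac{(Q_{q-1}-Q_q)^2}{\xi-1}\right].
$$

Since $\xi+1=2/\cos^2\chi$ and $\xi-1=2\tan^2\chi$, the right side of (21) is a total derivative. Both Legendre functions vanish at $\xi=\infty$. The spectrum above any cut $\chi_0$ is thus

$$
\left.\frac{d\sigma}{dz}\right|_{\chi>\chi_0}=\frac{2\alpha_gq^2}{M^2}\,C_S\;q\left[Q_{q-1}^2-Q_q^2\right]_{\chi_0}
\;\xrightarrow{\ \chi_0\ll1/q\ }\;\frac{4\alpha_gq^2}{M^2}\,C_S\left[-\ln\chi_0-f(q)\right]. \tag{22}
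$$

The limit follows from (16), with

$$
\boxed{\;f(q)=\gamma_E+\tfrac12\left[\psi(q)+\psi(q+1)\right]\;} \tag{23}
$$

The logarithm is cut off by the longitudinal momentum transfer $\mu=D/(2\omega w)$. Choose $M/(\omega w)\ll\chi_0\ll1/q$. The region $\chi<\chi_0$ corresponds to distances much larger than $q/M$, where the field is weak across the neutral pair and acts as a flux of real photons.

There (17) holds with the standard replacement $1/\Delta^2\to\Delta^2/(\Delta^2+\mu^2)^2$ [19]. Duality rotates the photon polarisations but does not alter the flux. The integral up to $\Delta=\chi_0D/M$ is

$$
\int\frac{\Delta^2\,d^2\Delta}{(\Delta^2+\mu^2)^2}=2\pi\left[\ln\frac{2\omega w\chi_0}{M}-\frac12\right],
$$

which does not depend on $\mathbf k$. The remaining integral is $\int d^2k\,wG/D^2=\pi C_S/M^2$. When this region is added to (22), $\chi_0$ cancels:

$$
\boxed{\;\frac{d\sigma}{dz}=\frac{4\alpha_gq^2}{M^2}\,C_S\left[\ln\frac{2\omega z\bar z}{M}-\frac12-f(q)\right]\;} \tag{24}
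$$

Using $\int_0^1\ln w\,dz=-2$ and $\int_0^1w\ln w\,dz=-\frac5{18}$, the total cross sections are

$$
\sigma_{0}=\frac49\frac{\alpha_gq^2}{M^2}\left[\ln\frac{2\omega}M-\frac{13}6-f(q)\right],\qquad
\sigma_{1/2}=\frac{28}9\frac{\alpha_gq^2}{M^2}\left[\ln\frac{2\omega}M-\frac{109}{42}-f(q)\right]. \tag{25}
$$

Setting $f=0$ returns the dualised Bethe–Heitler formulae, including their constants. For spin 1 the integral over $z$ is sensitive to the end points, where one monopole is slow relative to the charge, so only the spectrum (24) is given.

The first values of the correction are:

| $q$ | $\frac12$ | $1$ | $\frac32$ | $2$ |
|---|---|---|---|---|
| $f(q)$ | $1-2\ln2\simeq-0.386$ | $\frac12$ | $\frac73-2\ln2\simeq0.947$ | $\frac54$ |

Multiple exchange thus raises the rate for the minimal charge and lowers it for every other charge. For large $q$, $f\simeq\ln q+\gamma_E$.

The electric Bethe–Maximon function is $f_{\rm BM}(\nu)=\gamma_E+\frac12[\psi(1+i\nu)+\psi(1-i\nu)]$, with $\nu=Z\alpha$. The usual dualisation $\nu\to q$ would give $+0.25$ at $q=\frac12$, which has the wrong sign. The continuation $\nu\to iq$ gives $f(q)+\frac\pi2\cot\pi q$. This agrees with (23) for odd $N$ but diverges for even $N$.

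**A Second Derivation of the Correction**

Consider a pair with transverse separation $r$ whose centre lies at $\boldsymbol\rho$ from the charge. Let $\vartheta\in(0,\pi)$ be the angle that the pair subtends at the charge. The cross section from the disc $\rho<B$, with $B\gg qr$, is

$$
\sigma_d(r)=\int_{\rho<B}d^2\rho\,\big|U(\mathbf x)U^*(\mathbf y)-1\big|^2=2\int_{\rho<B}d^2\rho\,(1-\cos N\vartheta).
$$

By the inscribed angle theorem, the region where the angle exceeds $\vartheta$ is a union of two circular segments. Its area is

$$
\frac{r^2}2\,\frac{\pi-\vartheta+\sin\vartheta\cos\vartheta}{\sin^2\vartheta}=-\frac{r^2}2\frac{d}{d\vartheta}\left[(\pi-\vartheta)\cot\vartheta\right].
$$

Take $r/B\ll\delta\ll1/N$ and integrate by parts twice. The region $\vartheta>\delta$ contributes $\pi N^2r^2[\frac32-\ln2\delta-F_N]$, where

$$
F_N=\frac1\pi\int_0^\pi(\pi-\vartheta)\cot\vartheta\,(1-\cos N\vartheta)\,d\vartheta .
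$$

In the rest of the disc $\vartheta\simeq|\mathbf r\times\boldsymbol\rho|/\rho^2$, and the contribution is $\pi N^2r^2[\ln(2B\delta/r)-\frac12]$.

Direct integration gives $F_1=1-2\ln2$ and $F_2=\frac12$. For $N\ge1$, it also gives $F_{N+2}-F_N=1/N+1/(N+2)$. Hence $F_N=f(N/2)$, and

$$
\sigma_d(r)=4\pi q^2r^2\left[\ln\frac Br+1-f(q)\right]. \tag{26}
$$

The dualised tree-level expression is $4q^2\int d^2\rho\,\ln^2(|\mathbf x|/|\mathbf y|)$. Expanding the logarithm in a Fourier series in the azimuth, and using $\sum_{m=3,5,\dots}1/(m^3-m)=\frac34-\ln2$, gives (26) with $f=0$. The region $\rho>B$ is the same weak-field problem in both cases. Therefore

$$
\sigma_d-\sigma_d^{\rm tree}=-4\pi q^2f(q)\,r^2 . \tag{27}
$$

This confirms (23) without Legendre functions. It also shows that the correction and the leading logarithm multiply the same moment $\langle r^2\rangle$. Their ratio is thus the same for any wave function containing one pair, provided this moment is finite.

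**Pair Production by Two Charges**

The complete PF process is obtained by replacing both photons with the fields of charges $A$ and $B$, with parameters $q_A$ and $q_B$. The spin is now $0$ or $\frac12$, and the observed monopole is far in rapidity from both beams.

Several pairs may be made in one collision. The observable is therefore the mean number of monopoles of momentum $p$, integrated over the impact parameter. This number is the squared positive-frequency part of the retarded solutions that begin as negative-frequency waves [14].

Such a wave crosses each of the two null planes exactly once. Its amplitude is thus linear in $U_A$ and linear in $U_B$. The kernel does not depend on these profiles, so it equals the tree-level kernel. After the impact parameter integration,

$$
\frac{d\sigma}{d^3p}=\int\frac{d^2k_A\,d^2k_B}{(2\pi)^4}\,|\tilde U_A(\mathbf k_A)|^2\,|\tilde U_B(\mathbf k_B)|^2\,H(\mathbf k_A,\mathbf k_B). \tag{28}
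$$

Here $H$ is the squared tree-level kernel, integrated over the longitudinal momentum of the anti-monopole. For spin $\frac12$ it is given explicitly in [15]. It vanishes quadratically at $\mathbf k_A=0$ and at $\mathbf k_B=0$, because a constant $U$ is a gauge transformation and a single null plane creates no pairs.

By (6), $|\tilde U|^2=(4\pi q)^2/k^4$ for $\mathbf k\ne0$, exactly as at tree level. However, (28) then diverges logarithmically, and the point $\mathbf k=0$ must be treated separately.

Let $h(\mathbf k)$ denote $H$ as a function of one argument, and let $\hat h(\mathbf r)=\int d^2k\,h\,e^{-i\mathbf k\cdot\mathbf r}/(2\pi)^2$. Since $h(0)=0$,

$$
\int\frac{d^2k}{(2\pi)^2}\,|\tilde U|^2\,h=-\frac12\int d^2r\;\hat h(\mathbf r)\,\sigma_d(r). \tag{29}
$$

The divergent large-distance region is again the weak-field region shared with the tree-level result. By (27), the difference between the exact and tree-level values of (29) is

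$$
2\pi q^2f(q)\int d^2r\,r^2\hat h=-2\pi q^2f(q)\,\nabla^2h(0). \tag{30}
$$

This argument applies to each charge in turn. The spectrum to all orders in $q_A$ and $q_B$ is therefore (28) with

$$
\boxed{\;k^2|\tilde U(\mathbf k)|^2\;\longrightarrow\;(4\pi q)^2\left[\frac{k^2}{(k^2+\mu^2)^2}-2\pi f(q)\,\delta^2(\mathbf k)\right]\;} \tag{31}
$$

for each charge. Here $\mu$ is the usual tree-level cut-off set by the longitudinal momentum transfer. It is inserted before the longitudinal integration in $H$, and the delta function acts on the angular average of $h/k^2$.

Each equivalent photon logarithm $\ln(k_{\max}^2/\mu^2)$ is thus lowered by $2f(q)$. Equivalently, $k_{\max}^2$ is multiplied by $e^{-2f}$, which is about $2.17$ for the minimal charge.

As an example, take sources heavier than $M$, with Lorentz factors $\gamma_A$ and $\gamma_B$, and put $L=\ln\gamma_A\gamma_B$. The two logarithms at rapidity $y$ are proportional to $L/2+y-f(q_A)$ and $L/2-y-f(q_B)$. Integrating their product over $|y|<L/2$ gives, to leading logarithmic accuracy,

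$$
\sigma-\sigma^{\rm tree}\simeq-\frac{\lambda_S}{\pi}\,\frac{q_A^2q_B^2}{M^2}\left[f(q_A)+f(q_B)\right]L^2,\qquad \lambda_0=\tfrac49,\quad\lambda_{1/2}=\tfrac{28}9 . \tag{32}
$$

For spin $\frac12$, this has the form of the electric result [15], with $f$ in place of $f_{\rm BM}$.

## 3. Conclusions

The photons exchanged between a monopole pair and the charges that produce it have been summed to all orders at high energy. For a photon incident on a charge, this gives closed-form, string-independent distributions for spins $0$, $\frac12$ and $1$. The distributions of [3, 4] with a constant coupling emerge at small recoil, and no factor of $\beta$ appears. At recoil of order $M$, the tree-level result changes at order one. In the integrated rates, the entire series reduces to the function $f(q)$.

The self-coupling $\alpha_g$ has not been resummed. At its physical value the tree-level PF amplitude violates unitarity [18], and the true rate may be strongly suppressed [20]. The results therefore remove one of the two uncontrolled expansions in PF, and they do not by themselves give mass limits. They also require point-like sources that lose a small fraction of their energy, such as leptons far above threshold. DY production and other magnetic moments are not covered.

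The dual process has no such large parameter. With $\alpha_g\to\alpha$ and $M\to m_e$, the spin $\frac12$ results (14), (24) and (25) describe electron–positron photoproduction on a heavy monopole. They are then exact in the monopole's strength, with radiative corrections controlled by $\alpha$.

**Abbreviations**

| | |
|---|---|
| PF | Photon fusion |
| DY | Drell–Yan |
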